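\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{ASM}[THM]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\Delta t}
\newcommand{\ub}{\overline{u}}
\newcommand{\wb}{\overline{w}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\eps}{\varepsilon}

\title{Bound-preserving Runge--Kutta discontinuous Galerkin methods with compact stencils and optimal CFL conditions}
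\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We construct a bound-preserving Runge--Kutta (RK) discontinuous Galerkin (DG) method with compact stencils (cRKDG method) for every explicit RK method and every polynomial degree $k$, and we determine its optimal time step. The theorem of [C.~Liu, Z.~Sun, and X.~Zhang, arXiv:2412.16002] requires a convex decomposition of each RK stage and a CFL number no larger than that of the forward-Euler DG scheme. We instead limit the outflow of each cell once per step, keeping local conservation and the face-neighbor stencil. Bounds are preserved up to Courant number one for scalar laws, and for every time step for the Euler equations. For nonlinear scalar laws, a limited step retains order $k+1$, also at extrema, if a certain outflow ratio is less than one. If the ratio exceeds one, no bound-preserving scheme with two-cell fluxes has fluxes of this order for linear advection. The resulting sharp CFL number is $1$ in one dimension, $1/2$ on Cartesian meshes for $k=2,3$, and $1-\xi$ on triangular meshes, where $\xi$ is the largest zero of the Legendre polynomial of degree $\lfloor k/2\rfloor+1$.

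\section{Introduction}
This paper determines how large the time step of a Runge--Kutta (RK) discontinuous Galerkin (DG) method can be if the method is to be compact, conservative, bound-preserving, and high-order accurate at once. The equation is
\begin{equation}\label{eq:claw}
\partial_t u+\nabla\cdot f(u)=0,\qquad x\in\Omega\subset\IR^d,\quad t\in[0,T],
\end{equation}
and its solution stays in a convex invariant region $B$. For a scalar law, $B$ is an interval. For the compressible Euler equations, it is the set of states with positive density and pressure.

The cRKDG method of Chen, Sun, and Xing \cite{CSX} uses a cell-local operator in the inner RK stages, so that a full step couples only cells sharing a face. Liu, Sun, and Zhang \cite{LSZ} made it bound-preserving within the framework of Zhang and Shu \cite{ZS1,ZS2}. Their main theorem assumes that every stage is a convex combination of forward-Euler steps, and a scaling limiter is applied after each stage. In one dimension it gives the Courant--Friedrichs--Lewy (CFL) numbers $0.366$, $0.116$, and $0.114$ for degrees $k=1,2,3$. Limiting the inner stages can also reduce the local order to two; see Remark~\ref{rmk:stage}.

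The closest later work is that of Wu and Sun \cite{PACL}. They allow any explicit RK method, limit only at the end of the step, and prove for scalar laws that one application of the limiter preserves the order. Their sufficient time-step conditions depend on the degree and on the RK coefficients. Their correction redistributes the updated solution over vertex patches, and so reaches beyond face neighbors.

Another approach is to limit the fluxes toward a first-order flux \cite{Zal,Xu,HAS,Kuz}, as Babbar and Chen \cite{BC} do for compact RK flux reconstruction. Bounds then hold under a first-order CFL condition, and the difficulty is to prove accuracy where the solution touches a bound. For the parametrized limiter, Yang, Xiong, Qiu, and Xu \cite{YXQX} prove arbitrary order for linear advection and third order for nonlinear problems. Optimal CFL numbers have been studied for a forward-Euler step, through extremal problems for nonnegative polynomials and optimal decompositions of the cell average \cite{JR,CDW,DCW}.

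Our starting point is a necessary condition. If each flux depends only on the two adjacent cells, then a cell cannot rely on inflow through one face to pay for outflow through another. Its total outflow must therefore be at most its content. We enforce this condition by letting each cell divide its content among its faces according to the outflow predicted by its local RK stages. Each numerical flux is then clipped to the allowances of its two cells. The scalar limiter is accurate whenever the exact fluxes satisfy the necessary condition with some margin, which is why its CFL condition is optimal. Capping the outflow is an old idea \cite{Bott,Smo,JR}, as is limiting face by face \cite{HAS,Kuz}. Our contributions are the choice of allowances, the accuracy analysis, and the sharp thresholds.

The resulting method preserves bounds for every explicit RK method, up to Courant number one for scalar laws (Theorem~\ref{thm:scalar}) and unconditionally for the Euler equations (Theorem~\ref{thm:system}). On any mesh covered by \cite{LSZ}, it is provably accurate for time steps about twice as large as those obtained there. For scalar laws we find the sharp CFL number for accuracy in one dimension and on simplicial meshes for all $k$, and on Cartesian meshes for $k\le3$ (Theorem~\ref{thm:cfl}). In one dimension this number is $1$ for every $k$. The analogous statement in several dimensions is false for all conservative schemes with a face-neighbor stencil (Theorem~\ref{thm:necessary}).

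Section~\ref{sec:prelim} fixes the notation and recalls the result of \cite{LSZ}. Section~\ref{sec:method} defines the limiter and proves bound preservation and accuracy. Section~\ref{sec:optimal} proves optimality and computes the CFL numbers, and Section~\ref{sec:conclusion} concludes. Two technical proofs are given in the appendices.

\section{Notations and preliminaries}\label{sec:prelim}
Let $\Omega$ be a periodic box and $\cT_h$ a partition of $\Omega$ into convex polytopes. A cell $K$ has $N_K$ faces. Each face $e$ has an outer unit normal $\nu=\nu_{K,e}$ and is shared with one neighbor $K_e$, and different faces of $K$ have different neighbors. We set $|e|=1$ if $d=1$. The space $\IV_h$ consists of the functions whose components lie in $\IP^k$, or in $\mathbb{Q}^k$, on each cell, where $k\ge1$. A bar denotes a cell average, and $x^+=\max\{x,0\}$.

The flux $f$ is smooth on an open set $\cD\supset B$. We consider two cases.
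\begin{itemize}[noitemsep]
\item \emph{Scalar laws}: $B=[m,M]$ with $m<M$, and $\cD=\IR$.
\item \emph{Systems}: $B$ is an open convex cone other than the whole space. For the Euler equations with density $\rho$, momentum $\mathbf m$, and total energy $E$, we have $B=\{\rho>0,\ E>|\mathbf m|^2/(2\rho)\}$ and $\cD=\{\rho>0\}$.
\end{itemize}

\subsection{The cRKDG method}
Let $\widehat{f\cdot\nu}$ be a consistent, conservative numerical flux that is locally Lipschitz on $\cD\times\cD$, such as the Lax--Friedrichs flux with a given viscosity. The DG operator $\cF$ is defined by
\begin{equation}\label{eq:F}
\int_K\cF(u_h)\cdot v_h\dd x=\int_K f(u_h):\nabla v_h\dd x-\sum_e\int_e\widehat{f\cdot\nu}(u_h)\cdot v_h\dd S\qquad\forall v_h\in\IV_h.
\end{equation}
The local operator $\cG$ is obtained by using the interior trace $f(u_h^\inte)\cdot\nu$ in place of $\widehat{f\cdot\nu}(u_h)$. The integrals of discrete fluxes, here and below, may be computed with positive quadrature rules, provided that \eqref{eq:F} is evaluated exactly when the flux is a polynomial in $x$ of total degree at most $k$. For an explicit $s$-stage RK method with $\sum_ib_i=1$, the unlimited step is
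\begin{equation}\label{eq:crk}
u_h^{(i)}=u_h^n+\dt\sum_{j<i}a_{ij}\cG(u_h^{(j)}),\qquad u_h^*=u_h^n+\dt\sum_{i=1}^sb_i\cF(u_h^{(i)}).
\end{equation}
The coefficients may have any sign, and the stages need not lie in $B$. If a stage leaves $\cD$ at a point of $K$ where the flux is needed, we replace that stage on $K$ by the constant $\ub_K^n$.

\paragraph{Integrated fluxes.} We use the numerical flux over a step, its prediction from the cell $K$ alone, and the flux of a constant state $c$:
\begin{gather*}
F_{K,e}=\dt\sum_ib_i\int_e\widehat{f\cdot\nu}(u_h^{(i)})\dd S,\qquad
P_{K,e}=\dt\sum_ib_i\int_ef(u_h^{(i),\inte})\cdot\nu\dd S,\\
\phi_{K,e}(c)=\dt\,|e|\,f(c)\cdot\nu.
\end{gather*}
Then $|K|\ub_K^*=|K|\ub_K^n-\sum_eF_{K,e}$ and $\sum_e\phi_{K,e}(c)=0$. The subscript $K$ is often omitted.

\paragraph{Two-cell schemes.} A \emph{two-cell scheme} is any scheme whose cell averages satisfy
\begin{equation}\label{eq:twocell}
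|K|\ub_K^{n+1}=|K|\ub_K^n-\sum_e\tF_{K,e},\qquad \tF_{K_e,e}=-\tF_{K,e},
\end{equation}
where $\tF_{K,e}$ depends only on $u_h^n|_{K\cup K_e}$ and equals $\phi_{K,e}(c)$ when $u_h^n\equiv c\in B$ there. The method \eqref{eq:crk} and the method of \cite{LSZ} are of this type. A scheme is \emph{weakly bound-preserving} if its new cell averages lie in $B$ whenever $u_h^n\in B$ everywhere.

\subsection{Scaling limiter and stagewise limiting}
Let $S_K$ be the closed subset of $K$ on which bounds are required. The scaling limiter \cite{ZS1,ZS2} replaces a polynomial $p$ with $\overline p\in B$ by $\tilde p=\overline p+\theta(p-\overline p)$, where $\theta\in[0,1]$ is such that $\tilde p\in B$ on $S_K$. For scalar laws, we take the largest such $\theta$. For systems, any such $\theta$ may be used, as long as $\theta=1$ is chosen when it is admissible.

Let $\lambda=\max_{K,e}\dt|e|/|K|$, and let $a_0$ be a bound for the wave speeds. In the scalar case, $a_0$ is the maximum of $|f'(u)\cdot\nu_{K,e}|$ over $u\in B$ and all faces. Suppose that each stage of \eqref{eq:crk} is a convex combination of steps $u_h^{(j)}+\dt\mu_{ij}^\cF\cF(u_h^{(j)})$ and $u_h^{(j)}\pm\dt\mu_{ij}^{\pm\cG}\cG(u_h^{(j)})$. Theorem~3.5 of \cite{LSZ} states that scaling after each stage preserves $B$ if
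\begin{equation}\label{eq:LSZ}
\lambda a_0\le\min_{i,j}\big\{c_\cF/\mu_{ij}^\cF,\ c_\cG/\mu_{ij}^{\pm\cG}\big\}.
\end{equation}
The constants $c_\cF\le c_\cG$ come from a convex decomposition of the cell average, whose nodes form $S_K$. Since $\sum_ib_i=1$, some $\mu_{ij}^\cF$ is at least one, so \eqref{eq:LSZ} implies $\lambda a_0\le c_\cG$. When $c_\cF=c_\cG$, the optimized methods of orders two to four in \cite{LSZ} allow $\lambda a_0/c_\cG\le0.732$, $0.699$, and $0.685$. The only property of $c_\cG$ that we use follows by dropping the interior nodes from the decomposition:
\begin{equation}\label{eq:trace}
c_\cG\sum_e\frac1{|e|}\int_eq\dd S\le\overline q_K\qquad\text{for all }q\in\IP^k\text{ with }q\ge0\text{ on }K.
\end{equation}

\begin{remark}[Loss of order]\label{rmk:stage}
Stagewise limiting is known to affect the accuracy of RKDG methods \cite{ZS1}, and the same happens here. Take $f(u)=u$, $m=0$, $k=2$, the upwind flux, and Heun's third-order method as in \cite{LSZ}. Let $\lambda$ be small, $K=[-h/2,h/2]$, $S_K=\{0,\pm h/2\}$, and $u_h^n=(x+\dt/3)^2$ near $K$. The stage $u_h^{(2)}=x^2-\dt^2/9$ is scaled on $K$ to $(1-4\lambda^2/3)x^2$. This changes $u_h^{(3)}$ by $\frac{16}9\lambda^2\dt\,x$. The new cell average, which would otherwise be exact, then has the error $-\frac23\lambda^4h^2$.
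\end{remark}

\subsection{Outflow ratios}
For a scalar law, let $\cV\subset\IR^d$ be the convex hull of $f'(B)$. Let $\IP^k_+$ be the set of nonzero polynomials of total degree at most $k$ that are nonnegative on all of $\IR^d$. If a profile $q$ moves with velocity $v$, its outflow from $K$ during one step is
\[
\Phi_K(v,q)=\sum_e(v\cdot\nu_{K,e})^+\int_0^{\dt}\!\!\int_eq(x-tv)\dd S\dd t.
\]
We define the \emph{outflow ratio} $\kappa_k$ and the \emph{Courant number} $\sigma$ by
\begin{equation}\label{eq:kappa}
\kappa_k=\max_K\ \sup_{v\in\cV,\ q\in\IP^k_+}\frac{\Phi_K(v,q)}{\int_Kq\dd x},\qquad
\sigma=\max_K\ \max_{v\in\cV}\frac{\dt}{|K|}\sum_e|e|(v\cdot\nu_{K,e})^+.
\end{equation}
Since $\IP^1_+$ contains only constants, $\sigma=\kappa_1\le\kappa_k$. In one dimension $\sigma=\lambda a_0$, and on a uniform Cartesian mesh $\sigma=\max_{u\in B}\sum_i|f_i'(u)|\dt/\Delta x_i$.

\section{Bound-preserving cRKDG method}\label{sec:method}
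One step of our method has three parts.
\begin{enumerate}[noitemsep]
\item Compute the unlimited step \eqref{eq:crk}.
\item Replace each $F_{K,e}$ by the limited flux $\tF_{K,e}$ defined below.
\item Apply the scaling limiter to $u_h^*|_K+|K|^{-1}\sum_e(F_{K,e}-\tF_{K,e})$ to obtain $u_h^{n+1}|_K$.
\end{enumerate}
The new cell averages are given by \eqref{eq:twocell}.

\subsection{Outflow limiting}
\subsubsection{Scalar conservation laws}
For a vector $X=(X_e)$ of fluxes out of $K$, define the concave functions
\[
g_m(X)=|K|(\ub_K^n-m)-\sum_e\big(X_e-\phi_e(m)\big)^+,\qquad
g_M(X)=|K|(M-\ub_K^n)-\sum_e\big(\phi_e(M)-X_e\big)^+.
\]
The limiter is built around the following necessary condition.

\begin{LEM}[Outflow constraint]\label{lem:necessary}
For a weakly bound-preserving two-cell scheme and data $u_h^n$ with values in $B$, we have $g_m(\tF_K)\ge0$ and $g_M(\tF_K)\ge0$ in every cell.
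\end{LEM}
\begin{proof}
Keep the data on $K$, set them to $m$ elsewhere, and call the resulting fluxes $\tF^0_{K,e}$. The new average on $K_e$ is $m+(\tF^0_{K,e}-\phi_{K,e}(m))/|K_e|$, so $\tF^0_{K,e}\ge\phi_{K,e}(m)$. Next, let $I=\{e:\tF_{K,e}>\phi_{K,e}(m)\}$. Keep the data on $K$ and on the cells $K_e$ with $e\in I$, and set them to $m$ elsewhere. The lower bound on $K$ gives
\[
0\le|K|(\ub_K^n-m)-\sum_{e\in I}\big(\tF_e-\phi_e(m)\big)-\sum_{e\notin I}\big(\tF_e^0-\phi_e(m)\big)\le g_m(\tF_K).
\]
The proof for $g_M$ is symmetric.
\end{proof}

Assume that $\sigma\le1$ and $\ub_K^n\in B$, and set $X^0_e=\phi_e(\ub_K^n)$. Since $f(\ub_K^n)-f(m)=(\ub_K^n-m)v$ for some $v\in\cV$, we have $g_m(X^0)\ge(1-\sigma)|K|(\ub_K^n-m)\ge0$. Likewise $g_M(X^0)\ge0$.

\paragraph{Cell step.} For $c\in\{m,M\}$, let $\theta_c=1$ if $g_c(P)\ge0$, and $\theta_c=g_c(X^0)/(g_c(X^0)-g_c(P))$ otherwise. Set $X=X^0+\min\{\theta_m,\theta_M\}(P-X^0)$ and
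\begin{equation}\label{eq:LU}
L_e=\min\{X_e,\phi_e(M)\}-\frac{g_M(X)}{N_K},\qquad U_e=\max\{X_e,\phi_e(m)\}+\frac{g_m(X)}{N_K}.
\end{equation}

\paragraph{Face step.} Let $\tF_{K,e}$ be the point nearest to $F_{K,e}$ in
\begin{equation}\label{eq:interval}
[L_{K,e},U_{K,e}]\cap[-U_{K_e,e},-L_{K_e,e}].
\end{equation}

\begin{LEM}[Weak maximum principle]\label{lem:weak-scalar}
If $\sigma\le1$ and all $\ub_K^n\in B$, then \eqref{eq:interval} is nonempty and all $\ub_K^{n+1}\in B$.
\end{LEM}
\begin{proof}
By concavity, $g_m(X)\ge0$ and $g_M(X)\ge0$, so $L_e\le X_e\le U_e$. Moreover,
\[
-U_{K_e,e}\le\phi_{K,e}(m)\le U_{K,e},\qquad L_{K,e}\le\phi_{K,e}(M)\le-L_{K_e,e}.
\]
Thus each left endpoint in \eqref{eq:interval} is at most each right endpoint. Summing \eqref{eq:LU} over the faces gives $\sum_eL_e=|K|(\ub_K^n-M)$ and $\sum_eU_e=|K|(\ub_K^n-m)$. The claim follows from $L_e\le\tF_e\le U_e$ and \eqref{eq:twocell}.
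\end{proof}

\subsubsection{Hyperbolic systems: compressible Euler equations}
For systems, we measure outflow by the outgoing part of the Lax--Friedrichs flux:
\begin{equation}\label{eq:H}
H_e=\frac12P_e+\frac{a_0\dt}2\sum_ib_i\int_eu_h^{(i),\inte}\dd S,\qquad R_K=|K|\ub_K^n-\sum_eH_e.
\end{equation}

\paragraph{Cell step.} Set
\[
Y_e=(1-\theta_K)\frac{|K|\ub_K^n}{N_K}+\theta_K\Big(H_e+\frac{R_K}{N_K}\Big),
\]
with $\theta_K\in[0,1]$ such that $Y_e\in B$ for all faces $e$ of $K$.

\paragraph{Face step.} Set $\tF_{K,e}=\frac12(1-\theta_e)(Y_{K,e}-Y_{K_e,e})+\theta_eF_{K,e}$, with $\theta_e\in[0,1]$ such that
\begin{equation}\label{eq:face-system}
Y_{K,e}-\tF_{K,e}\in B,\qquad Y_{K_e,e}+\tF_{K,e}\in B.
\end{equation}
In both steps, the value $1$ is chosen whenever it is admissible. For the Euler equations, explicit values follow from the concavity of the pressure, as for the scaling limiter.

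\begin{LEM}[Weak bound-preserving property]\label{lem:weak-system}
If all $\ub_K^n\in B$, then for any $\dt>0$ and any $a_0$ both steps are possible, and all $\ub_K^{n+1}\in B$.
\end{LEM}
\begin{proof}
The value $\theta_K=0$ is admissible because $B$ is a cone. For $\theta_e=0$, both vectors in \eqref{eq:face-system} equal $\frac12(Y_{K,e}+Y_{K_e,e})\in B$. Since $\sum_eY_e=|K|\ub_K^n$, we get $|K|\ub_K^{n+1}=\sum_e(Y_e-\tF_e)\in B$.
\end{proof}

\subsection{Outflow of smooth solutions}
\begin{ASM}\label{asm}
Each cell has diameter at most $h$, contains a ball of radius $ch$, and has a bounded number of faces. The RK method has order at least $k+1$, and $\dt\le Ch$. The exact solution $u$ is smooth, takes values in $B$, and stays in a fixed compact subset of $\cD$.
\end{ASM}
Constants may depend on these data, on $a_0$, on the margin in the CFL condition, and on bounds for finitely many derivatives of $f$ and $u$. They do not depend on $h$ or on the distance from $u$ to $\partial B$. We put
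\[
\eps=\|u_h^n-u(\cdot,t^n)\|_\infty+h^{k+1},
\]
and we always assume that $\eps$ is sufficiently small. The exact counterparts of $F_e$ and $H_e$ are
\[
F^\ex_e=\int_{t^n}^{t^{n+1}}\!\!\int_ef(u)\cdot\nu\dd S\dd t,\qquad
H^\ex_e=\frac12\int_{t^n}^{t^{n+1}}\!\!\int_e\big(a_0u+f(u)\cdot\nu\big)\dd S\dd t.
\]
The next lemma collects standard estimates; part (b) is known from \cite{ZS1,Z17}. A proof is included in Appendix~\ref{app:consistency}.

\begin{LEM}[Consistency]\label{lem:consistency}
Let Assumption~\ref{asm} hold.
\begin{enumerate}[label=(\alph*),noitemsep]
\item We have $\|u_h^*-u(\cdot,t^{n+1})\|_\infty\le C\eps$ and $|F_e-F_e^\ex|+|P_e-F_e^\ex|+|H_e-H_e^\ex|\le C|K|\eps$.
\item For $B=[m,M]$, the scaling limiter satisfies $\max_K|\tilde p-p|\le C\max_K\operatorname{dist}(p,B)$.
\end{enumerate}
\end{LEM}

The key step is that $\kappa_k$, although defined by linear advection of polynomials, controls the outflow of every smooth solution of the nonlinear equation. This is proved in Appendix~\ref{app:outflow}.

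\begin{LEM}[Exact outflow]\label{lem:outflow}
Consider a scalar law under Assumption~\ref{asm}, with $\kappa_k\le\kappa$ for a fixed $\kappa<1$. Let $\wb$ be the average of $u(\cdot,t^n)-m$ on $K$. For small $h$,
\begin{equation}\label{eq:outflow}
\sum_e\big(F_e^\ex-\phi_e(m)\big)^+\le|K|\Big(\frac{1+\kappa}2\,\wb+Ch^{k+1}\Big),\qquad
|F_e^\ex-\phi_e(m)|\le C|K|(\wb+h^{k+1}).
\end{equation}
The same holds with $M-u$ and $\phi_e(M)-F_e^\ex$ in place of $u-m$ and $F_e^\ex-\phi_e(m)$.
\end{LEM}

For systems, and for the comparison with \eqref{eq:LSZ}, we also need a bound in terms of $c_\cG$. Define $\Lambda(\mu)=1-\exp(-\mu)$ on $[0,\ln2]$ and $\Lambda(\mu)=\exp(\mu)/4$ on $[\ln2,\ln4]$. Then $\Lambda(0)=0$, $\Lambda(\ln4)=1$, and $\Lambda'=\max\{\Lambda,1-\Lambda\}\le1$.

\begin{LEM}\label{lem:ln4}
Let $w\ge0$ satisfy $\partial_tw+\nabla\cdot g=0$ on $K\times[0,\dt]$, with $w$ and $g$ smooth and $|g\cdot\nu|\le a_0w$ on $\partial K$. Suppose that $a_0\dt\int_{\partial K}w\le\mu\int_Kw+\eta$ at each time, where $0\le\mu\le\ln4$ and $\eta\ge0$. Then
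\[
\frac12\int_0^{\dt}\!\!\int_{\partial K}(a_0w+g\cdot\nu)\dd S\dd t\le\Lambda(\mu)\int_Kw(x,0)\dd x+\eta.
\]
In particular, for scalar laws, $\lambda a_0\le\mu c_\cG$ implies $\kappa_k\le\Lambda(\mu)$.
\end{LEM}
\begin{proof}
Use the time variable $\tau=t/\dt$. Let $W=\int_Kw$ and $J_\pm=\frac{\dt}2\int_{\partial K}(a_0w\pm g\cdot\nu)\ge0$. Then $W'=J_--J_+$ and $J_++J_-\le\mu W+\eta$. With $\Lambda$ and $\Lambda'$ evaluated at $\mu(1-\tau)$,
\[
J_++\frac{\mathrm d}{\mathrm d\tau}(\Lambda W)=(1-\Lambda)J_++\Lambda J_--\mu\Lambda'W\le\Lambda'\,(J_++J_--\mu W)\le\eta.
\]
Integration over $[0,1]$ proves the first claim. For the second, take $w=q(x-tv)$ and $g=vw$. The hypothesis holds with $\eta=0$ by \eqref{eq:trace}, and $(v\cdot\nu)^+\le\frac12(a_0+v\cdot\nu)$.
\end{proof}

\subsection{Bound preservation and accuracy}
\begin{THM}[Scalar conservation laws]\label{thm:scalar}
Consider the limited cRKDG method with any degree $k$ and any explicit RK method. Suppose that $\sigma\le1$ and $\ub_K^n\in B$ for all $K$.
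\begin{enumerate}[label=(\alph*)]
\item The method is a two-cell scheme, and $u_h^{n+1}|_K$ depends only on the data in $K$ and its face neighbors. For all $K$, we have $\ub_K^{n+1}\in B$ and $u_h^{n+1}\in B$ on $S_K$.
\item If Assumption~\ref{asm} holds and $\kappa_k\le\kappa$ for a fixed $\kappa<1$, then
\begin{equation}\label{eq:accuracy}
|\tF_{K,e}-F_{K,e}|\le C|K|\eps,\qquad\|u_h^{n+1}-u(\cdot,t^{n+1})\|_\infty\le C\eps.
\end{equation}
\item In the setting of (b), there is a constant $C_1$ with the following property. If all cell averages of $u(\cdot,t^n)$ lie in $[m+C_1\eps,M-C_1\eps]$, then $\tF=F$. If all values of $u(\cdot,t^n)$ do, then $u_h^{n+1}=u_h^*$.
\end{enumerate}
\end{THM}
\begin{proof}
(a) The numbers $L_{K,e}$ and $U_{K,e}$ depend only on $u_h^n|_K$, because the stages are local. If $u_h^n\equiv c$ on $K\cup K_e$, then $X=\phi(c)$ in both cells, so $F_{K,e}=\phi_{K,e}(c)$ lies in \eqref{eq:interval}. The bounds follow from Lemma~\ref{lem:weak-scalar} and the final scaling.

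(b) Lemmas~\ref{lem:consistency} and \ref{lem:outflow} give
\begin{equation}\label{eq:slack}
g_m(P)\ge|K|\Big(\frac{1-\kappa}2\,\wb-C\eps\Big).
\end{equation}
Hence $g_m(P)<0$ implies $\wb\le C\eps$. In that case, both $P_e$ and $X_e^0$ are within $C|K|\eps$ of $\phi_e(m)$, the former by \eqref{eq:outflow} and the latter because $\ub_K^n-m\le C\eps$. The case $g_M(P)<0$ is symmetric, and otherwise $X=P$. So $|X_e-P_e|\le C|K|\eps$ in all cases, and therefore $|X_e-F_e|\le C|K|\eps$.

Since $X_e\in[L_e,U_e]$ in each cell, $F_{K,e}$ is within $C|K|\eps$ of both intervals in \eqref{eq:interval}. The distance to a nonempty intersection of two intervals is the larger of the two distances. This proves the first estimate. The polynomial passed to the scaling limiter is then within $C\eps$ of $u(\cdot,t^{n+1})\in B$, and Lemma~\ref{lem:consistency}(b) gives the second.

(c) For large $C_1$, \eqref{eq:slack} and its counterpart for $M$ show that $g_m(P)$ and $g_M(P)$ exceed $N_K\max_e|F_e-P_e|$. Then $X=P$ and $F_e\in[L_e,U_e]$ in every cell, so $\tF=F$. Under the pointwise hypothesis, $u(\cdot,t^{n+1})$ also lies in $[m+C_1\eps,M-C_1\eps]$. Thus $u_h^*\in B$ everywhere, and no scaling occurs.
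\end{proof}

For systems, accuracy uses the Lax--Friedrichs splitting property
\begin{equation}\label{eq:LF}
a_0u\pm f(u)\cdot\nu\in\operatorname{cl}B\qquad\text{for all values $u$ of the exact solution and all unit vectors }\nu.
\end{equation}
It holds for the Euler equations if $a_0$ bounds the sum of the flow speed and the sound speed \cite[Proposition~3.2]{LSZ}.

\begin{THM}[Hyperbolic systems]\label{thm:system}
Consider the limited cRKDG method with any degree $k$ and any explicit RK method. Suppose that $\ub_K^n\in B$ for all $K$.
\begin{enumerate}[label=(\alph*)]
\item For every $\dt>0$, the method is locally conservative and has the face-neighbor stencil. For all $K$, we have $\ub_K^{n+1}\in B$ and $u_h^{n+1}\in B$ on $S_K$.
\item Let Assumption~\ref{asm} and \eqref{eq:LF} hold, and let $\delta$ be the distance from the range of $u$ to $\partial B$. Fix $\sigma_0<1$ and $\mu<\ln4$. There is a constant $C_1$ such that $u_h^{n+1}=u_h^*$ if either
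\begin{enumerate}[label=(\roman*),noitemsep]
\item $a_0\dt|\partial K|/(2|K|)\le\sigma_0$ for all $K$, and $\delta\ge C_1(\eps+h)$; or
\item $\lambda a_0\le\mu c_\cG$ and $\delta\ge C_1\eps$.
\end{enumerate}
\end{enumerate}
\end{THM}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:weak-system}, since $Y_{K,e}$ depends only on $u_h^n|_K$.

For (b), we describe $B$ by linear constraints, as in \cite{JR,WS}. A vector $y$ lies in $B$ if and only if $\zeta\cdot y>0$ for every unit vector $\zeta$ in the dual cone. Fix such a $\zeta$, and note that $\zeta\cdot u\ge\delta$. Let $R^\ex=\int_Ku(x,t^n)\dd x-\sum_eH_e^\ex$.

In case (i), freeze $u$ at a point $(x_K,t^n)$ with $x_K\in K$, and use $\sum_e|e|\nu_{K,e}=0$. This gives $R^\ex=(|K|-\frac12a_0\dt|\partial K|)u(x_K,t^n)+O(h|K|)$, so
\[
\zeta\cdot R^\ex\ge|K|\big((1-\sigma_0)\delta-Ch\big).
\]
In case (ii), let $w=\zeta\cdot u$ and $g=\zeta\cdot f(u)$, so that $|g\cdot\nu|\le a_0w$ by \eqref{eq:LF}. At each time, $w$ is within $Ch^{k+1}$ of a polynomial in $\IP^k$ that is nonnegative on $K$. By \eqref{eq:trace}, Lemma~\ref{lem:ln4} applies with $\eta=C|K|h^{k+1}$, so
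\[
\zeta\cdot R^\ex\ge|K|\big((1-\Lambda(\mu))\delta-Ch^{k+1}\big).
\]
In both cases $\zeta\cdot R^\ex\ge c|K|\delta$ for large $C_1$. By \eqref{eq:LF}, we also have $\zeta\cdot H_e^\ex\ge0$ and $\zeta\cdot(H_e^\ex-F_e^\ex)\ge0$. Lemma~\ref{lem:consistency} now shows, for large $C_1$, that $H_e+R_K/N_K$ and $H_e+R_K/N_K-F_e$ lie in $B$, and that $u_h^*\in B$ everywhere. All scaling parameters therefore equal one.
\end{proof}

\begin{remark}[Comparison with stagewise limiting]
By Lemma~\ref{lem:ln4}, both theorems give bounds and accuracy for $\lambda a_0/c_\cG<\ln4\approx1.386$. This contains the whole range \eqref{eq:LSZ}, and is $1.89$ to $2.02$ times the range of the optimized methods in \cite{LSZ}. For a fixed smooth solution of the Euler equations, $\delta$ is a positive constant, so the first-order condition (i) suffices on fine meshes for every $k$. Condition (ii) allows pressures of the size of the discretization error.
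\end{remark}

The estimates \eqref{eq:accuracy} concern one step. Because the limiter is inactive outside a layer of width $C_1\eps$ around $\partial B$, they also transfer global error estimates from the unlimited method to the limited one.

\begin{COR}[Global error]\label{cor:global}
Let $u$ be a fixed solution on $[0,T]$ with initial value $u_0$, and let Assumption~\ref{asm} hold. Assume $\kappa_k\le\kappa<1$ for a scalar law, and assume \eqref{eq:LF} and the time-step condition in (i) for a system. Suppose that the unlimited method, started from the $L^2$ projection, has maximum-norm error $O(h^\gamma)$ on $[0,T]$, with $0<\gamma\le k+1$, uniformly over solutions with uniformly bounded derivatives. Then the limited method has error $O(h^\gamma)$ on $[0,T]$ in each of the following cases.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The equation is a system.
\item The equation is scalar, the mean $c_0$ of $u_0$ lies in $(m,M)$, and the method is started from the projection of $u_0+C_2h^\gamma(c_0-u_0)$ with a sufficiently large constant $C_2$.
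\item The equation is scalar, $\gamma>2$, $u_0$ meets $\{m,M\}$ only at nondegenerate extrema, and scaling is used only for output, so that each step starts from the unscaled polynomial.
\end{enumerate}
\end{COR}
\begin{proof}
We show by induction on $n$ that, for small $h$, the limited and unlimited methods start each step from the same data. As long as they do, $\eps\le Ch^\gamma$. In case (a), Theorem~\ref{thm:system}(b) closes the induction.

For a scalar law, $u$ is transported by the maps $x\mapsto x+tf'(u_0(x))$, which are diffeomorphisms for $t\le T$. This property persists for the data $u_0+\eta(c_0-u_0)$ with small $\eta\ge0$, and the solution $u^\eta$ depends smoothly on $\eta$. Thus $u^\eta$ has uniformly bounded derivatives, $\|u^\eta-u\|_\infty\le C\eta$, and $u^\eta$ stays at distance at least $c\eta$ from $\partial B$. In case (b), we apply Theorem~\ref{thm:scalar}(c) to $u^\eta$ with $\eta=C_2h^\gamma$.

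In case (c), $\operatorname{dist}(u(x,t),\partial B)\ge c\operatorname{dist}(x,Z_t)^2$ for a set $Z_t$ with a fixed finite number of points. All exact cell averages are therefore at distance at least $ch^2\ge C_1\eps$ from $\partial B$, and $\tF=F$. Lemma~\ref{lem:consistency}(b) bounds the error of the scaled output.
\end{proof}

\section{Optimal CFL conditions}\label{sec:optimal}
\subsection{Necessity of the time-step conditions}
Let $f(u)=vu$ with a constant $v$. Fix a $\mathbb Z^d$-periodic mesh $\cT_1$ of $\IR^d$ and a time step $\dt_1$. For large integers $1/h$, use the mesh $h\cT_1$ on the unit torus and $\dt=h\dt_1$. Then $\sigma$ and $\kappa_k$ do not depend on $h$.

By \emph{uniformly smooth data} we mean $B$-valued functions $u_0$ and $u_h^0\in\IV_h$, depending on $h$, such that every derivative of $u_0$ is bounded uniformly in $h$ and $\|u_h^0-u_0\|_\infty=O(h^{k+1})$. For such data and $\kappa_k<1$, our method satisfies $|\tF_{K,e}-F^\ex_{K,e}|\le C|K|h^{k+1}$.

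\begin{THM}[Optimality]\label{thm:necessary}
In this setting, the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $\sigma>1$, no two-cell scheme is weakly bound-preserving.
\item If $\kappa_k>1$, there are uniformly smooth data for which every weakly bound-preserving two-cell scheme has $|\tF_{K,e}-F_{K,e}^\ex|\ge c|K|h^k$ on some face, for all small $h$.
\item Let $\cT_1$ be a uniform Cartesian mesh, and let $v$ have at least two nonzero components. For every $\dt_1>0$ there is an integer $k_0$ with the following property. For each $k\ge k_0$ there are uniformly smooth data for which every weakly bound-preserving scheme that conserves the total mass and has the face-neighbor stencil makes an error of at least $ch^{k_0}$ in some cell average after one step, for all small $h$.
\end{enumerate}
\end{THM}
\begin{proof}
(a) Take $u_h^0\equiv M$. In a cell that attains $\sigma$, we get $g_m(\tF_K)=(1-\sigma)|K|(M-m)<0$. This contradicts Lemma~\ref{lem:necessary}.

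For (b) and (c), we associate data with a polynomial $q\in\IP^k_+$ of degree $j\le k$ by
\[
u_0(x)=m+c_1\chi(x)h^jq(x/h).
\]
Here $0\le\chi\le1$ is a fixed smooth cutoff that equals one near the origin, and $u_0$ is extended periodically. The coefficients of $h^jq(x/h)$ are bounded, so $u_0$ has uniformly bounded derivatives and lies in $B$ for a small fixed $c_1>0$. Let $u_h^0$ be its $L^2$ projection, scaled with $S_K=K$. These data are uniformly smooth by Lemma~\ref{lem:consistency}(b), and $u_h^0=u_0$ near the origin.

(b) Choose $K_1\in\cT_1$ and $q$ with $\Phi_{K_1}(v,q)>\int_{K_1}q$. On $K=hK_1$,
\[
\sum_e\big(F_e^\ex-\phi_e(m)\big)^+=\int_K(u_0-m)\dd x+c|K|h^j
\]
with $c>0$. Lemma~\ref{lem:necessary} gives $\sum_e(\tF_e-\phi_e(m))^+\le\int_K(u_0-m)\dd x$. Subtracting proves the claim.

(c) Fix $K_1\in\cT_1$, and let $Z$ be the union of $K_1$ and its face neighbors. The set $(K_1-\dt_1v)\setminus Z$ has interior points. Approximate a bump function supported there by a polynomial $p$, uniformly on a large ball. If the approximation is close enough, $q=p^2$ satisfies $\int_{K_1-\dt_1v}q>\int_Zq$. Let $k_0$ be the degree of $q$.

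Resetting the data to $m$ outside $hZ$ does not change the new average on $K=hK_1$. For the reset data, conservation and the lower bound in all other cells give $|K|(\ub_K^1-m)\le\int_{hZ}(u_0-m)$. The exact value is $\int_{K-\dt v}(u_0-m)$, which exceeds this bound by $c|K|h^{k_0}$.
\end{proof}

\subsection{CFL numbers on standard meshes}
We now express the condition $\kappa_k<1$ in terms of $\sigma$. Let $r=\lfloor k/2\rfloor+1$. For $d\ge2$, let $z_1<\dots<z_r$ be the nodes of the Gauss rule on $[0,1]$ with weight $(1-z)^{d-2}$.

\begin{THM}[Sharp CFL numbers]\label{thm:cfl}
Let
\[
\sigma^*=\begin{cases}
1&\text{if $d=1$ or $k=1$},\\
d\,z_1&\text{on simplicial meshes with $d\ge2$},\\
1/2&\text{on Cartesian meshes with $d\ge2$ and $k=2,3$}.
\end{cases}
\]
For each $\sigma_0<\sigma^*$ there is $\kappa=\kappa(d,k,\sigma_0)<1$ such that $\sigma\le\sigma_0$ implies $\kappa_k\le\kappa$. For each value $\sigma>\sigma^*$, there are a periodic mesh of the stated type and a linear flux with this Courant number and $\kappa_k>1$. On arbitrary convex cells with $d\ge2$, the first assertion holds with $z_1$ in place of $\sigma^*$.
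\end{THM}

For triangles, $\sigma^*=1-\xi$, where $\xi$ is the largest zero of the Legendre polynomial of degree $r$. Some values are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
&$k=1$&$k=2$&$k=3$&$k=4,5$\\
\midrule
$\sigma^*$, intervals&1&1&1&1\\
$\sigma^*$, triangles&1&0.423&0.423&0.225\\
$\sigma^*$, tetrahedra&1&0.465&0.465&0.266\\
$\sigma^*$, Cartesian meshes with $d\ge2$&1&0.5&0.5&--\\
\midrule
condition \eqref{eq:LSZ}, intervals&0.366&0.116&0.114&--\\
linear stability limits quoted in \cite{LSZ}&0.333&0.178&0.103&--\\
\bottomrule
\end{tabular}
\caption{Sharp CFL numbers for accuracy. The bounds are preserved for $\sigma\le1$ in every case.}\label{tab}
\end{table}

\begin{proof}
The case $k=1$ follows from $\kappa_1=\sigma$. In general, fix $K$ and $v\ne0$, and write $\sigma$ for the Courant number $\Phi_K(v,1)/|K|$ of this pair. Let $K^\perp$ be the projection of $K$ onto the hyperplane $v^\perp$. The chord of $K$ over $y\in K^\perp$ is $\{y+tv:t_-(y)\le t\le t_+(y)\}$. On the outflow boundary $(v\cdot\nu)\dd S=|v|\dd y$, and hence
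\begin{equation}\label{eq:chord}
\Psi(q):=\int_Kq\dd x-\Phi_K(v,q)=|v|\int_{K^\perp}\int_{t_-(y)}^{t_+(y)-\dt}q(y+tv)\dd t\dd y,
\end{equation}
where the inner integral is oriented. For sufficiency, we must show that $\Psi(q)\ge c\int_Kq$ on $\IP^k_+$, with $c=c(d,k,\sigma_0)>0$.

\emph{Intervals.} Here $\Psi(q)$ is the integral of $q$ over a subinterval of relative length $1-\sigma\ge1-\sigma_0$, and equivalence of norms gives the claim. Sharpness follows from $\kappa_k\ge\sigma$.

\emph{Convex cells.} Let $T_K=\max(t_+-t_-)$ and $\tau=\dt/T_K$. We prove the claim for $\tau\le\tau_0<z_1$. Translate $K$ and rescale time so that a longest chord lies over $y=0$ and has the parameter interval $[0,1]$. The time step then equals $\tau$.

For a unit vector $\omega\in v^\perp$, let $\ell(\omega)\omega$ be the last point of $K^\perp$ on the ray in direction $\omega$. Put $y=(1-z)\ell(\omega)\omega$ with $0\le z\le1$, so that $\mathrm dy=\ell(\omega)^{d-1}(1-z)^{d-2}\dd z\dd\omega$. It suffices to prove the inequality for each $\omega$. Choose $t_0$ with $\ell(\omega)\omega+t_0v\in K$, and set
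\[
Q(z,t)=q\big((1-z)(\ell(\omega)\omega+t_0v)+tv\big).
\]
This is a nonnegative polynomial on $\IR^2$ of degree at most $k$. In the shifted parameter $t$, the chord over $y$ contains $[0,z]$ by convexity. It lies in $[-1,1]$ because its length is at most one. Since $Q\ge0$, the inner integral in \eqref{eq:chord} is at least
\[
\int_0^{z-\tau}Q(z,t)\dd t=(z-\tau)A(z),\qquad A(z)=\int_0^1Q\big(z,t(z-\tau)\big)\dd t.
\]
The polynomial $A$ has degree at most $k$ and is nonnegative on $\IR$, so its degree is at most $2r-2$. The Gauss rule is therefore exact for $A$ and for $(z-\tau)A$, and
\[
\int_0^1(z-\tau)A(z)(1-z)^{d-2}\dd z\ge(z_1-\tau_0)\int_0^1A(z)(1-z)^{d-2}\dd z\ge c\max_{[0,1]\times[-1,1]}Q.
\]
The last step follows by compactness: the middle integral is continuous in $(\tau,Q)$ and positive for $0\le\tau\le\tau_0$ and nonzero $Q\ge0$. Twice the maximum on the right bounds the integral of $Q$ along each chord. Integrating over $\omega$ gives $\Psi(q)\ge c\int_Kq$.

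Finally, $|K|\le T_K|v||K^\perp|$ and $\sigma=\dt|v||K^\perp|/|K|$ imply $\tau\le\sigma$. This proves the assertion for convex cells.

\emph{Simplices.} Let $\lambda_i$ be the barycentric coordinates, and let $c_i=(-v\cdot\nabla\lambda_i)^+$. The face $e_i=\{\lambda_i=0\}$ satisfies $|e_i|\nu_{K,e_i}=-d|K|\nabla\lambda_i$, so $\sigma=d\,\dt\sum_ic_i$. For $t>0$, both $x$ and $x+tv$ lie in $K$ exactly when $\lambda_i(x)\ge tc_i$ for all $i$. Hence $T_K=1/\sum_ic_i$ and $\sigma=d\tau$. Sufficiency follows from the previous case.

For sharpness, let $v$ be parallel to an edge of $K$, and let $z$ be the sum of the barycentric coordinates of its two endpoints. Then $z$ is constant along $v$ and is a barycentric coordinate of the simplex $K^\perp$, and $t_+-t_-=T_Kz$. For $q=\prod_{j=2}^r(z-z_j)^2\in\IP^k_+$, formula \eqref{eq:chord} shows that $\Psi(q)$ is a positive multiple of
\[
\int_0^1(z-\tau)\prod_{j=2}^r(z-z_j)^2(1-z)^{d-2}\dd z.
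\]
By the Gauss rule, this has the sign of $z_1-\tau$, so it is negative for $\sigma>dz_1$. As a periodic mesh, split each unit cube into $d!$ simplices around its main diagonal and take $v=(1,\dots,1)$. Every cell then has an edge parallel to $v$ and the same Courant number.

\emph{Cartesian cells.} After scaling and reflection, $K$ is a unit cube and $\dt\,v=\sigma p$, where $p_i\ge0$ and $\sum_ip_i=1$. Place the center of $K$ at $\sigma p/2$. Let $t$ and the components of $y$ be independent and uniform on $[-\frac12,\frac12]$. The outflow through the $i$th face is $\sigma p_i$ times the mean of $q$ at the point
\[
x_i=\tfrac12+t\sigma p_i,\qquad x_j=y_j+t\sigma p_j\quad(j\ne i).
\]
It follows that $\Psi(1)=1-\sigma$, $\Psi(x_i)=0$, and
\[
12\,\Psi(x_ix_j)=(1-\sigma-2\sigma p_i)\delta_{ij}+\sigma^2(3-\sigma)p_ip_j.
\]
For $k\le3$, every $q\in\IP^k_+$ is a sum of squares of affine functions. For $q=(\beta_0+\beta\cdot x)^2$,
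\begin{equation}\label{eq:cart}
12\,\Psi(q)=12(1-\sigma)\beta_0^2+(1-\sigma)|\beta|^2-2\sigma\sum_ip_i\beta_i^2+\sigma^2(3-\sigma)(p\cdot\beta)^2.
\end{equation}
Using $2|p_ip_j\beta_i\beta_j|\le p_j^2\beta_i^2+p_i^2\beta_j^2$ and $\sum_{j\ne i}p_j^2\le(1-p_i)^2$, we find
\[
|\beta|^2+(p\cdot\beta)^2-2\sum_ip_i\beta_i^2=\sum_i(1-p_i)^2\beta_i^2+\sum_{i\ne j}p_ip_j\beta_i\beta_j\ge0.
\]
Inserting this in \eqref{eq:cart} gives
\[
12\,\Psi(q)\ge12(1-\sigma)\beta_0^2+(1-2\sigma)\big(|\beta|^2-(p\cdot\beta)^2\big)+(1-\sigma)^3(p\cdot\beta)^2.
\]
Since $|p\cdot\beta|\le|\beta|$, for $\sigma\le\sigma_0<\frac12$ the right side is at least $c(\beta_0^2+|\beta|^2)$, which controls $\int_Kq$. For sharpness, take $p=(\frac12,\frac12,0,\dots,0)$ and $q=(x_1-x_2)^2$. Then \eqref{eq:cart} gives $\Psi(q)=(1-2\sigma)/6$.
\end{proof}

\section{Conclusions}\label{sec:conclusion}
Limiting the outflow once per step makes every cRKDG method bound-preserving without enlarging its stencil. For scalar laws, bounds hold for $\sigma\le1$ and order $k+1$ is retained for $\kappa_k<1$. Linear advection shows that neither threshold can be raised for two-cell schemes with accurate fluxes. For the Euler equations, bounds hold for every time step. The time step must still respect the linear stability limit of the underlying method.

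Some questions remain open. We have not treated the endpoint $\kappa_k=1$, found a closed form for the Cartesian threshold when $k\ge4$, or shown that the accuracy conditions for systems are sharp. A compact scheme with accurate cell averages but inaccurate fluxes is restricted by Theorem~\ref{thm:necessary}(c), but it might exceed $\sigma^*$. Finally, Corollary~\ref{cor:global} assumes convergence of the unlimited method, and we have not tested the limiter numerically.

\appendix
\section{Proof of Lemma~\ref{lem:consistency}}\label{app:consistency}
\paragraph{Time discretization.} Apply the RK method to the equation itself:
\[
W^{(i)}=u(\cdot,t^n)-\dt\sum_{j<i}a_{ij}\nabla\cdot f(W^{(j)}),\qquad W^*=u(\cdot,t^n)-\dt\sum_ib_i\nabla\cdot f(W^{(i)}).
\]
These functions equal $u(\cdot,t^n)+O(\dt)$ and have bounded derivatives. For smooth $\psi$, we claim that
\begin{equation}\label{eq:rkorder}
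W^*=u(\cdot,t^{n+1})+O(\dt^{k+2}),\qquad \dt\sum_ib_i\psi(W^{(i)})=\int_{t^n}^{t^{n+1}}\psi(u)\dd t+O(\dt^{k+2}).
\end{equation}
Fix $x_0$, and let $J$ map a function to its Taylor polynomial of degree $s+k+2$ at $x_0$. Consider the finite-dimensional system
\[
p'=-J\big(\nabla\cdot f(p)\big),\qquad z'=\psi(p(x_0)),\qquad p(t^n)=Ju(\cdot,t^n),\quad z(t^n)=0.
\]
Each evaluation of the right side uses one spatial derivative. At $x_0$, the RK stages and the RK update of $p$ therefore equal $W^{(i)}$ and $W^*$. For the same reason, the first $k+2$ time derivatives of $p(x_0)$ at $t^n$ equal those of $u(x_0,\cdot)$. The local error estimate of the RK method for this system gives \eqref{eq:rkorder}, uniformly in $x_0$.

\paragraph{Space discretization.} Suppose that $\|u_h^{(j)}-W^{(j)}\|_\infty\le C\eps$, which is true for $j=1$. For small $\eps$, this stage stays in a compact subset of $\cD$. Let $\pi$ be the Taylor polynomial of degree $k$ of $f(W^{(j)})$ at a point of $K$. The volume flux, the interior flux, and the numerical flux of $u_h^{(j)}$ differ from $\pi$ or $\pi\cdot\nu$ by $O(\eps)$. With the flux $\pi$, formula \eqref{eq:F} returns $-\nabla\cdot\pi$ exactly. Inverse inequalities then show that both $\cF(u_h^{(j)})$ and $\cG(u_h^{(j)})$ equal $-\nabla\cdot f(W^{(j)})+O(\eps/h)$.

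Since $\dt\le Ch$, induction gives $u_h^{(i)}=W^{(i)}+O(\eps)$ for all $i$, and $u_h^*=W^*+O(\eps)$. Part (a) follows from \eqref{eq:rkorder} with $\psi=f$ and $\psi(u)=u$, because $\dt|e|\le C|K|$ and the face quadrature has error $O(|e|h^{k+1})$ on smooth functions.

\paragraph{Scaling limiter.} Suppose that $\theta<1$ is determined by the lower bound; the other case is symmetric. Let $p_{\min}=\min_Kp$. Then $\theta\ge(\overline p-m)/(\overline p-p_{\min})$, so $(1-\theta)(\overline p-p_{\min})\le m-p_{\min}$. The inverse inequality for the nonnegative polynomial $p-p_{\min}$ gives $\max_K|p-\overline p|\le C(\overline p-p_{\min})$. Hence $\max_K|\tilde p-p|\le C(m-p_{\min})$, which is (b).\qed

\section{Proof of Lemma~\ref{lem:outflow}}\label{app:outflow}
Let $t^n=0$ and $0\in K$. Put $w=u-m$, $w_0=w(\cdot,0)$, and $A=\wb+h^{k+1}$, with $w$ extended periodically to $\IR^d$. Fix $R$ such that $|x-tv|\le Rh$ for all $x\in K$, $0\le t\le\dt$, and $v\in\cV$. Let $\|\cdot\|$ be the maximum norm on $\{|x|\le Rh\}$.

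\paragraph{Size of the solution.} The Taylor polynomial $p$ of degree $k$ of $w_0$ at $0$ satisfies $|w_0-p|\le C_0|x|^{k+1}$ on $\IR^d$, with $C_0>0$. Since $w_0\ge0$, the average of $|p|$ on $K$ is at most $CA$. Equivalence of norms gives $\|p\|+h\|\nabla p\|\le CA$. As $\nabla w_0$ is also bounded, we obtain
\begin{equation}\label{eq:size}
\|w_0\|\le CA,\qquad\|\nabla w_0\|\le C\min\{A/h,1\}.
\end{equation}

\paragraph{Approximation by a nonnegative polynomial.} Let $\eta>0$. There is an integer $j$ with the following property: if $z\in\IP^k$ satisfies $\max_{|y|\le R}|z|=1$, and $z\ge-1/j$ for $|y|\le j$, then $z$ is within $\eta$ of an element of $\IP^k_+$ on $\{|y|\le R\}$. Indeed, a sequence of counterexamples with $j\to\infty$ would have a subsequence converging to an element of $\IP^k_+$.

We have $p\ge-C_0(jh)^{k+1}$ for $|x|\le jh$. If $\|p\|\ge jC_0(jh)^{k+1}$, the property applies to $z(y)=p(hy)/\|p\|$ and yields $q\in\IP^k_+$ with $\|p-q\|\le\eta\|p\|$. Otherwise, we take $q=0$. In both cases
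\begin{equation}\label{eq:approx}
\|w_0-q\|\le C\eta A+C_\eta h^{k+1},
\end{equation}
where $C$ does not depend on $\eta$.

\paragraph{Freezing the velocity.} Write $f(u)-f(m)=V(u)w$, where $V(u)=\int_0^1f'(m+\tau(u-m))\dd\tau\in\cV$. By the method of characteristics, $w(x,t)=w_0(x-tf'(u(x,t)))$. Thus $0\le w\le CA$ on $K\times[0,\dt]$, which proves the second estimate in \eqref{eq:outflow}.

Let $v=V(u(0,0))$. On $K\times[0,\dt]$, we have $|V(u)-v|\le Ch$ and $|f'(u)-V(u)|\le Cw\le CA$. By \eqref{eq:size},
\[
|w(x,t)-w_0(x-tv)|\le Ch(h+A)\min\{A/h,1\}\le ChA.
\]
Together with \eqref{eq:approx}, this gives
\[
|f(u)-f(m)-v\,q(x-tv)|\le E_0,\qquad E_0=C(\eta+h)A+C_\eta h^{k+1}.
\]
Integrating over the faces and in time, and using $\dt|\partial K|\le C|K|$ and \eqref{eq:kappa}, we conclude that
\[
\sum_e\big(F_e^\ex-\phi_e(m)\big)^+\le\Phi_K(v,q)+C|K|E_0\le\kappa\int_Kq\dd x+C|K|E_0\le|K|(\kappa\wb+CE_0).
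\]
Choose $\eta$ and $h$ so small that the coefficient of $A$ in $CE_0$ is at most $(1-\kappa)/2$. This proves the first estimate in \eqref{eq:outflow}. For the upper bound, apply the result to $-u$, which solves a conservation law with flux $c\mapsto-f(-c)$ and the same set $\cV$.\qed

\end{document}
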